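\documentclass[12pt]{amsart}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\tr{\mathrm{tr}\,}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\begin{document}
\title[Finiteness for four conic singularities]{A short proof of finiteness
for spherical metrics with four conic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Eremenko's theorem that Heun's equation
with fixed singularities and exponents has unitarizable monodromy
for only finitely many values of the accessory parameter.
The proof works for every elliptic potential.
\end{abstract}

\maketitle

\section{Introduction}

A conformal metric of curvature $1$ has a conic singularity with angle
$2\pi\alpha>0$ at a point if, in some coordinate $\zeta$ centered
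at this point, its length element is
$$\frac{2\alpha|\zeta|^{\alpha-1}|d\zeta|}{1+|\zeta|^{2\alpha}}.$$
We are interested in how many such metrics can share the same singular
points and the same angles.

On the sphere with three singularities the metric is unique, if it exists,
provided that no angle is a multiple of $2\pi$ \cite{E1}.
Uniqueness also holds for three or more singularities with all angles
less than $2\pi$ \cite{LT}. It fails for four singularities with larger
angles, but Eremenko \cite{E} proved that the number of metrics is still
finite when no angle is a multiple of $2\pi$.
Tan \cite{Tan} has recently extended this to all compact Riemann surfaces.
The purpose of this note is to give a simple proof of the main theorem
of \cite{E}.

That theorem concerns a differential equation, which arises as follows.
A metric of curvature $1$ has length element $2|f'||dz|/(1+|f|^2)$, where the
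{\em developing map} $f$ is multi-valued, meromorphic and locally univalent
away from the singularities. The monodromy of $f$ lies in the group $PSU(2)$
of rotations of the Riemann sphere. Near a singularity, $f$ equals
$\zeta^\alpha$ up to a rotation.

Suppose that the metric lives on the sphere and has four singularities
with angles $2\pi\alpha_j$. After a linear-fractional change of the variable,
these are the points $\wp(\omega_j/2)$, $0\leq j\leq 3$, where $\wp$ is a
Weierstrass function with basic periods $\omega_1,\omega_2$, and
$$\omega_0=0,\qquad\omega_3=\omega_1+\omega_2.$$
The Schwarzian derivative of $f\circ\wp$ is an even elliptic function.
It is holomorphic away from the half-periods, and its principal part at
$\omega_j/2$ is $\frac12(1-4\alpha_j^2)(z-\omega_j/2)^{-2}$.
Hence $f\circ\wp$ is a ratio of two solutions of
\begin{equation}\label{eq}
w''=(V(z)+\lambda)w
\end{equation}
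for some $\lambda\in\C$, where
\begin{equation}\label{heun}
V(z)=\sum_{j=0}^3k_j\wp(z-\omega_j/2),\qquad k_j=\alpha_j^2-1/4.
\end{equation}
This is the elliptic form of Heun's equation, and $\lambda$ is its
{\em accessory parameter}. In the same way, a metric on a torus with a single
singularity of angle $2\pi\alpha$ leads to (\ref{eq}) with
$V=\frac14(\alpha^2-1)\wp$.

The monodromy of (\ref{eq}) is always taken on the torus
$\C/(\Z\omega_1+\Z\omega_2)$ punctured at the poles of $V$.
The projective monodromy, that is, the monodromy of a ratio of two independent
solutions, is called {\em unitarizable} if it is conjugate to a subgroup
of $PSU(2)$. Equations which come from metrics have this property.

\section{Statement of results and discussion}

\begin{theorem}
Let $V$ be an elliptic function with periods $\omega_1,\omega_2$,
where $\omega_2/\omega_1\notin\R$. Then the set $U$ of those $\lambda\in\C$
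for which (\ref{eq}) has unitarizable projective monodromy is finite.
\end{theorem}

For the potentials (\ref{heun}) with $k_j>-1/4$ this is
\cite[Theorem 1]{E}. The two geometric corollaries of \cite{E} follow.

\begin{corollary}
Only finitely many metrics of curvature $1$ on the Riemann sphere have four
given conic singularities with given angles, none of which is a multiple
of $2\pi$.
\end{corollary}

\begin{corollary}
Only finitely many metrics of curvature $1$ on a given torus have a single
conic singularity at a given point, with a given angle which is not a multiple
of $2\pi$.
\end{corollary}

To deduce them we check that $\lambda$ determines the metric.
The argument is a known one; compare \cite{CWWX}, \cite{E2}.
Developing maps of two different metrics with the same $\lambda$ are related
by a linear-fractional transformation which is not a rotation.
By the singular value decomposition, we can compose them with rotations
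so that they become $f$ and $cf$ with $c>1$. Both have monodromy in $PSU(2)$,
and this forces every monodromy transformation of $f$ to be a multiplication
by a constant. So $df/f$ is a single-valued form. It has no zeros away from
the singularities. At a singularity the local monodromy is a non-trivial
rotation fixing $0$ and $\infty$, so $f=\mathrm{const}\cdot\zeta^{\pm\alpha}$
and $df/f$ has a pole. But a meromorphic form without zeros has at most two
poles on the sphere and none on a torus. This contradiction proves both
corollaries.

We know of two earlier proofs of Theorem 1 for Heun's equation.
In \cite{E} the set $U$ is shown to be bounded by means of the traces of the
monodromy along $\omega_1$ and $\omega_2$. Discreteness is the harder part.
A factorization theorem of Stephenson and a theorem of Baker on composite
entire functions reduce it to the case of real singularities and a real
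accessory parameter. This case is treated by Smirnov's method of connection
matrices when no $\alpha_j$ is an integer, and by the results of \cite{ET}
otherwise. Tan \cite{Tan} proves a much more general theorem, conjectured in
\cite{E}, on Fuchsian equations with any number of accessory parameters.
He uses limits of monodromy representations acting on real trees and
a comparison of the limiting quadratic differentials.

Our proof uses a third period, $\omega_3$. If $U$ were infinite, the three
traces would be real on a common curve, and by the maximum principle such
curves reach arbitrarily large $\lambda$. But at every large $\lambda$ at
least two of the traces behave like exponentials, and the curves on which
these two are real can only meet transversally. No cases have to be
distinguished.

Two periods would not suffice for this argument. For example, when $V=0$,
$\omega_1=1$ and $\omega_2=i$, the traces $2\cosh\sqrt\lambda$ and
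$2\cos\sqrt\lambda$ are both real on the whole real line.
Rectangular tori are precisely the case which is left over in \cite{E} after
the theorems of Stephenson and Baker have been applied.

Several ingredients are not new. Lemma 1 is the classical asymptotics of
Hill's discriminant, see for example \cite{Mar}, and the deduction that $U$ is
bounded is taken from \cite{E}. The principle behind Lemma 2, that a
non-discrete common zero set of harmonic functions in the plane is unbounded,
is pointed out in \cite[Section 2]{E}. We include proofs of all three.
Reality conditions on three traces appear in Beukers' study \cite{Be} of
a Lam\'e equation, and asymptotic estimates are used in \cite{Be}, \cite{DCZ}
to predict the position of large accessory parameters with real monodromy.
Our contribution is the transversality argument, which replaces the whole
proof of discreteness in \cite{E}. It gives no explicit bound for the
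cardinality of $U$, and it is limited to one accessory parameter.

\section{Three traces at infinity and boundedness of $U$}

Choose $z_0$ so that the segments $[z_0,z_0+\omega_j]$, $j=1,2,3$, contain no
poles of $V$. They project to closed curves on the torus. The monodromy along
the $j$-th curve is given by the matrix $T_j(\lambda)$ which sends the value
of $(w,w')$ at $z_0$ to its value at $z_0+\omega_j$, for every solution $w$ of
(\ref{eq}) on the segment. This matrix is an entire function of $\lambda$,
and $\det T_j=1$ because the Wronskian is constant. Put
$$g_j(\lambda)=\tr T_j(\lambda),\qquad j=1,2,3.$$
If $\lambda\in U$, then $T_j(\lambda)$ is conjugate to a matrix in $SU(2)$, so
\begin{equation}\label{unit}
g_j(\lambda)\in[-2,2],\qquad j=1,2,3.
\end{equation}
This is the only property of $U$ that we use.

\begin{lemma}
Let $\eta=\omega_j$ or $\eta=-\omega_j$. Then, as $\Rea(\eta s)\to+\infty$,
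$$e^{-\eta s}g_j(s^2)\to1\qquad\mbox{and}\qquad
2s\,\frac{g_j'(s^2)}{g_j(s^2)}\to\eta.$$
\end{lemma}

\begin{proof}
Let $\lambda=s^2$ and $\sigma=\Rea(\eta s)>0$. On the segment
$z=z_0+t\omega_j$, $0\leq t\leq1$, equation (\ref{eq}) becomes the system
$dY/dt=(D+B(t))Y$, where
$$Y=\begin{pmatrix}sw+w'\\ sw-w'\end{pmatrix},\quad
D=\omega_js\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B=\frac{\omega_jV(z)}{2s}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
If $\Phi$ is its fundamental matrix with $\Phi(0)=I$, then $\Phi(1)$ is
conjugate to $T_j(s^2)$. Successive approximations give
$\Phi=\sum_{m\geq0}\Phi_m$, where
$$\Phi_0(t)=e^{tD},\qquad
\Phi_{m+1}(t)=\int_0^te^{(t-x)D}B(x)\Phi_m(x)\,dx.$$
In the operator norm, $\|e^{tD}\|=e^{\sigma t}$ for $t\geq0$, and
$\|B\|\leq M/|s|$ with $M$ independent of $s$. By induction,
$\|\Phi_m(t)\|\leq e^{\sigma t}(Mt/|s|)^m/m!$. Taking traces at $t=1$,
we obtain
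$$|g_j(s^2)-e^{\eta s}-e^{-\eta s}|\leq2e^{\sigma}(e^{M/|s|}-1).$$
So the entire function $h(s)=e^{-\eta s}g_j(s^2)$ tends to $1$ uniformly as
$\sigma\to+\infty$. Cauchy's estimate in discs of radius $1$ gives $h'\to0$.
Therefore $h'/h\to0$, which is the second assertion.
\end{proof}

Now take any sequence $\lambda_n=s_n^2\to\infty$, and pass to a subsequence
on which $s_n/|s_n|\to e^{i\theta}$. No two of the periods
$\omega_1,\omega_2,\omega_3$ have a real ratio, so at most one of the three
numbers $\omega_je^{i\theta}$ is purely imaginary. Hence there are two
indices $j\neq l$ such that
$\Rea(\pm\omega_js_n)\to+\infty$ and $\Rea(\pm\omega_ls_n)\to+\infty$,
with a suitable sign in each case. Lemma 1 shows that on this subsequence
\begin{equation}\label{key}
g_j(\lambda_n)\to\infty\qquad\mbox{and}\qquad
\frac{g_j'(\lambda_n)/g_j(\lambda_n)}{g_l'(\lambda_n)/g_l(\lambda_n)}
\to\pm\frac{\omega_j}{\omega_l}\notin\R.
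\end{equation}
By the first relation and (\ref{unit}), no sequence in $U$ tends to infinity.
Thus $U$ is bounded.

\section{The set where the traces are real}

Consider the closed set
$$X=\{\lambda\in\C:\ g_1(\lambda),\,g_2(\lambda),\,g_3(\lambda)\in\R\},$$
and let $X'\subset X$ be the set of its accumulation points in $\C$.
In the next lemma we only need that the $g_j$ are entire and that $g_1$ is
not constant, which is clear from Lemma 1.

\begin{lemma}
Through every point of $X'$ passes a smooth arc contained in $X$.
The set $X'$ is either empty or unbounded.
\end{lemma}

\begin{proof}
Let $a\in X'$. In a suitable conformal coordinate $\zeta$ centered at $a$
we have $g_1=g_1(a)+\zeta^d$ with $d\geq1$. So the subset of a small disc
$|\zeta|<r$ where $g_1$ is real consists of $d$ diameters. On each diameter
$\Ima g_2$ and $\Ima g_3$ are real analytic, so each of them either vanishes
identically or has isolated zeros. After decreasing $r$, every one of these
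diameters either lies in $X$ or meets $X$ only at the center. Since
$a\in X'$, at least one diameter lies in $X$, and within the disc $X'$ is the
union of those that do. This proves the first assertion.

Suppose that $X'$ is non-empty and bounded. Then it is compact, and by the
local description it is a finite graph in which at least two edge ends meet at
every vertex. Walking along the edges without turning back, we eventually
return to a vertex already visited. So $X'$ contains a Jordan curve.
The harmonic function $\Ima g_1$ vanishes on this curve, and by the maximum
principle it vanishes inside as well. Then $g_1$ is constant, a contradiction.
\end{proof}

\section{End of the proof of Theorem 1}

Suppose that $X'$ is not empty. By Lemma 2 it contains a sequence
$\lambda_n\to\infty$, and through each $\lambda_n$ passes a smooth arc on which
all three traces are real. Let $v_n\neq0$ be a tangent vector to this arc at
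$\lambda_n$. Then the numbers
$$g_j(\lambda_n)\quad\mbox{and}\quad v_ng_j'(\lambda_n),\qquad j=1,2,3,$$
are real. Multiplying the numerator and the denominator of the quotient in
(\ref{key}) by $v_n$, we see that this quotient is real whenever it is defined.
This contradicts (\ref{key}).

So $X$ has no accumulation points in $\C$. The set $U$ is bounded, and it is
contained in $X$ by (\ref{unit}). Therefore $U$ is finite. \qed

\end{document}
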